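# Point location in disconnected planar subdivisions: logarithmic time under insertions, polylogarithmic time under insertions and deletions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem of naming the face that contains a query point in a changing, possibly disconnected planar subdivision of size n. Under insertions we obtain O(log n) query time and O(log n) amortized update time. The previous bounds were O(log² n) and O(log n log log n). Under insertions and deletions we obtain O(log² n) query and amortized update time. The previous update time exceeded √n. All structures are deterministic.

## 1. Introduction

Let G be a plane straight-line graph with n vertices and edges, not necessarily connected. A *query* gives a point q not on G and asks for the name of the face containing q. Distinct faces have distinct names, and names stay fixed between updates. In the *incremental* problem, an update inserts an edge or a vertex (possibly subdividing an edge) and keeps G plane. In the *fully dynamic* problem, edges and isolated vertices may also be deleted.

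### Previous results

If G is connected, the problem reduces to vertical ray shooting, that is, finding the edge immediately above q. After a long line of work [5, 2, 6], Nekrich [15] solved that case with linear space and O(log n) query and update time.

If G is disconnected, the edge above q may lie on a hole, and one insertion can move Θ(n) holes to a new face. Ray shooting structures then do not name the face, even those stated for "general subdivisions"; see the discussion in [17]. To my knowledge, the best bounds are those of Oh [16] for the incremental problem and of Oh and Ahn [17] for the fully dynamic problem.

### New results

In the table, query times are worst-case, update times are amortized, O(·) is omitted, and ε > 0 is any constant. Arithmetic on coordinates has unit cost. PM is the pointer machine, the model of [16, 17]. The RAM also allows table lookup with O(log n)-bit words.

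| Problem | Source | Model | Space | Query | Update |
|---|---|---|---|---|---|
| incremental | Oh [16] | PM | n log n | log² n | log n log log n |
| incremental | **Theorem 1** | RAM | n log n | **log n** | **log n** |
| incremental | **Theorem 1** | PM | n log n | log n | log n log log log n |
| incremental | **Corollary 10** | PM | n | log n log log n | log n log log n |
| incremental | **Corollary 10** | PM | n | log n | log^{1+ε} n |
| fully dynamic | Oh–Ahn [17] | PM | n | log n (log log n)² | √n log n (log log n)^{3/2} |
| fully dynamic | **Theorem 2** | PM | n log n | **log² n** | **log² n** |
| fully dynamic | **Theorem 2** | PM | n | log n | n^ε |

**Theorem 1.** The incremental problem can be solved with O(n log n) space and O(log n) query time. The update time is O(log n) on a RAM and O(log n log log log n) on a pointer machine.

**Theorem 2.** Let d = 2, or let d be an integer with log^ε n ≤ d ≤ n. On a pointer machine, the fully dynamic problem can be solved with O(n log_d n) space, O(log n · log_d n) query time and O(d log n · log_d n) update time.

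Theorem 1 improves both time bounds of [16], already in the model used there. Its query time is optimal when coordinates are accessed through tests with O(1) outcomes, since there can be Ω(n) faces. Theorem 2 with d = 2 gives the first polylogarithmic fully dynamic solution. With d a small power of n, it improves both time bounds of [17] in the same space.

### Ideas and credit

For Theorem 2, each hole points to an edge above it, ignoring edges that are long at the scale of the hole. A pointer may therefore lead into the wrong face. But an update changes few pointers, and a query has to correct at most one pointer per scale.

For Theorem 1 we keep Oh's idea of cutting newly enclosed areas into trapezoids and finding the lowest trapezoid stabbed by q. We remove the need to merge point location structures, and we solve the stabbing problem in constant time per level of a segment tree. We adapt several known techniques: weight-balanced B-trees [3], fractional cascading [7, 14] in segment trees [5, 2], chunking for split-find [9, 12], a planarity argument like Jacobson's for parentheses [13], and the finger search analysis of Jordan sorting [10].

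We use three published results as black boxes.

* **Top trees** [1]. A forest can be maintained in linear space under link, cut and expose(u,v), in O(log n) worst-case time each. After expose(u,v), the u–v path is represented by a binary hierarchy of subpaths of depth O(log n). Each subpath may carry O(1) data computed from its children.
* **Finger search trees** [4, 11]. A sorted list supports insertion at a known position in O(1) amortized time. A search that starts k places from its target takes O(log(k+2)) time.
* **Ray shooting** [6]. Interior-disjoint segments can be maintained on a pointer machine in linear space, with O(log n) time for vertical ray shooting and O(log^{1+ε} n) time for updates. We need this only for d > 2 and in Section 7.

## 2. Preliminaries

By a symbolic shear, distinct input points have distinct x-coordinates. A segment e *covers* c if left(e) ≤ c < right(e), where left(e) and right(e) are the x-coordinates of its endpoints. "At c" means on the vertical line x = c+δ, for an infinitesimal δ > 0. Query points are shifted right by δ as well. Isolated vertices do not affect the answers, so we only keep them in a dictionary.

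We rebuild everything after a number of updates equal to half the size of G at the previous rebuilding. So we may assume that a bound N = Θ(n) on the number of operations is known.

### 2.1 Cycles

Each edge has an upper and a lower *side* (its two half-edges). Walking along sides with the adjacent face on the left partitions the sides into *cycles*. A *cell* of a connected component γ of G is a component of ℝ² ∖ γ. We use the following standard facts.

* Each cell of γ is bounded by one cycle. The cycle of the unbounded cell is the *hole* of γ. The other cycles are *rims*.
* All sides of a cycle border the same face of G.
* A bounded face is bordered by exactly one rim. The cell of that rim is the smallest bounded cell, over all components, that contains the face. The unbounded face has no rim.

We store the vertices, and the edges around each vertex, in balanced trees. Each cycle is stored in a concatenable queue that also maintains its signed area. A cycle is a rim exactly when this area is positive. An update causes O(1) splits and concatenations, which take O(log n) time. The name of a bounded face is the queue of its rim.

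### 2.2 Slabs

Fix d ≥ 2 and let h be the least integer with d^h > N. Before inserting a segment, we insert the x-coordinates of its endpoints into a multiset. Coordinates are never removed.

Each distinct coordinate has an integer *rank*. For 0 ≤ r ≤ h, the *r-slabs* are the open vertical strips obtained by cutting the plane at all coordinates of rank greater than r. The slabs form a tree, in which the parent of an r-slab is the (r+1)-slab containing it. The *weight* of a slab is the number of coordinates inside it, with multiplicity.

A new coordinate gets rank 0. After each insertion we do the following for r = 0, …, h−1. If an r-slab has weight d^r, we *promote* its weighted median: we raise the rank of that coordinate to r+1, one step at a time. The step from j to j+1 *splits* one j-slab in two.

**Lemma 3.** An r-slab always has weight at most d^r and at most 4d+3 children. Between insertions, all ranks lie in [1,h]. Over m insertions, the sum of d^j over all splits of j-slabs, for all j, is O(mh).

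*Proof.* A promotion leaves two r-slabs of weight at most d^r/2. So between insertions every r-slab has weight less than d^r. In particular, 0-slabs are then empty.

The children of an r-slab are separated by its coordinates of rank r. Apart from at most one that is in mid-promotion, each of these was the median of an (r−1)-slab of weight W = d^{r−1}. Suppose there are k such medians, and let c < c′ be consecutive among them. When the later of the two was promoted, the other already had rank r. Hence [c,c′] has weight at least W/2. Each coordinate lies in at most two such intervals, so (k−1)W/2 ≤ 2dW and k ≤ 4d+1.

Consider the sum of max(0, weight − d^r/2) over all r-slabs. An insertion raises it by at most 1, and no split raises it. A promotion to rank r+1 lowers it by d^r/2. So there are at most 2m/d^r such promotions, and each contributes at most Σ_{j≤r} d^j ≤ 2d^r. ∎

We keep the coordinates in a sorted list, so a promotion in an r-slab takes O(d^r) time. The slab tree itself thus costs O(dh) amortized time per insertion.

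A segment is *short* for a slab σ if it has an endpoint in σ. It is *long* for σ if it meets σ and is not short for σ. A long segment runs from wall to wall and covers the left wall. At most d^r segments are short for an r-slab. Define

K(σ) = {segments that are long for σ and short for the parent of σ}.

For a query q, let σ_0 ⊆ σ_1 ⊆ … ⊆ σ_h = ℝ² be the slabs containing q. The segments that meet the vertical line through q are exactly those long for σ_0. The segments long for σ_r are the disjoint union of the sets K(σ_j) for r ≤ j < h.

## 3. The fully dynamic structure

### 3.1 Searching inside slabs

For a coordinate c of rank r, let σ(c) be the r-slab containing c. Let E(c) be the set of edges that cover c and are short for σ(c), ordered vertically at c. An edge is short for at most 2h slabs, so it belongs to O(dh) sets E(c). These can be listed in O(dh) time.

We need two searches.

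* **(S1)** Find the neighbours of a given edge in E(c).
* **(S2)** Given q ∈ σ, find the lowest edge of K(σ) above q.

For d = 2, each slab σ keeps a balanced tree for every E(c) with σ(c) = σ, and one for every K(σ′) with σ′ a child of σ.

For d ≥ log^ε n, each slab instead keeps three ray shooting structures [6]. Two store its short edges and answer (S1) by shooting up and down. The third stores each short edge clipped to the children for which it is long, and answers (S2) for those children.

Each slab also lists its short edges. In both cases the space is O(nh) and a search takes O(log n) time. Adding or removing one short edge of one slab takes O(d log n) time.

### 3.2 The tree of links

For an edge e, let line(e) be the coordinate c covered by e that maximizes (rank(c), c) lexicographically. Then e does not cover the left wall of σ(c), so e ∈ E(c).

Order the edges by the pair (rank(line(e)), line(e)), and break ties by vertical order at line(e). For a cycle H, let top(H) be its largest edge in this order. The queue of H maintains it. Put

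line(H) = line(top(H)), rank(H) = rank(line(H)), slab(H) = σ(line(H)).

**Lemma 4.** Let H be the hole of γ, and let slab(H) = {a < x < b}. Then γ lies in {a < x ≤ b} and is disjoint from every edge long for slab(H). The upper side of top(H) belongs to H.

*Proof.* The x-projection of γ is an interval [x₁,x₂]. For every c ∈ [x₁,x₂), the upper side of the highest edge of γ at c belongs to H. Taking c = line(H) gives the last claim.

The walls a and b, if finite, have rank greater than rank(H). So neither lies in [x₁,x₂). That interval contains line(H) ∈ (a,b), hence a < x₁ and x₂ ≤ b. A long edge reaches x = a, so it belongs to another component. ∎

For a hole H, let next(H) be the upper neighbour of top(H) in E(line(H)), if there is one.

We define a graph whose nodes are all the sides and one extra node ∞. Sides that are consecutive in a queue are joined, so each cycle becomes a path. Each cycle also gets one *link*:

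* If H is a hole and next(H) exists, the link joins the upper side of top(H) to the lower side of next(H).
* Otherwise the link joins any side of the cycle to ∞.

The edge next(H) covers line(H) and lies above top(H) there. It is therefore larger than top(H) in our order. So tops strictly increase along links, ranks never decrease, and the graph is a tree.

We store this tree in a top tree. Each link records whether its cycle is a hole, together with the cycle's top and next edges. Each subpath records the link on it nearest to each of its ends.

### 3.3 Queries

Let t_r be the lowest edge above q that is long for σ_r. We obtain all t_r from h searches (S2). A missing edge is treated as lying at height +∞. Set e = t_0 and repeat the following round.

1. If e is missing, report the unbounded face. If the lower side of e is on a rim, report that rim.
2. Otherwise the lower side of e is on a hole H_1. Let r = rank(H_1). Let H_1, H_2, … be the cycles whose links occur, in order, on the tree path from that side to ∞. Call H_i *low* if it is a hole of rank r and top(H_i) is below t_r at line(H_i). Find the last low cycle H.
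3. Set e to the lower of next(H) and t_r at line(H).

**Lemma 5.** The query is correct and takes O(h log n) time.

*Proof.* Let F be the face containing q. Remove from σ_r the edges long for it, and let T_r be the open piece containing q. Its ceiling is t_r. An edge long for σ_{r+1} is long for σ_r, so T_0 ⊆ T_1 ⊆ ⋯. We use the following observation.

> (∗) Let H be a hole of rank r and let s ≤ r. Suppose an interior point z of an edge of H lies in σ_s and in the closure of T_s. Then slab(H) = σ_r and H ∩ σ_r ⊆ T_r.

Indeed, z ∈ slab(H) by Lemma 4, and z ∈ σ_r, so these two r-slabs coincide. Also, H is connected, stays in the closed slab, avoids its long edges, and meets the closure of T_r.

We prove the following invariant at the start of each round:

* If e is missing, then F is unbounded.
* Otherwise the lower side of e borders F. If this side is on a hole H_1 of rank r, then slab(H_1) = σ_r and H_1 ∩ σ_r ⊆ T_r.

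Initially t_0 is the first edge above q, so the invariant follows from (∗) with s = 0.

*The low cycles form a nonempty prefix.* By the invariant, H_1 is low. Ranks do not decrease along the path, and a rim can only come last. So the holes of rank r form a prefix. They all have slab σ_r, by Lemma 4 and because H_{i+1} contains next(H_i), which covers line(H_i). By Lemma 4 again, each of them lies entirely above or entirely below t_r. If H_i lies above t_r, then so does next(H_i), and H_{i+1} is not low.

Lowness can be tested in O(1) time from a link. We therefore find the last low link by one descent through the exposed path. We enter the subpath farther from the start if it has a link and its first link is low, and the nearer subpath otherwise. A round thus takes O(log n) time.

*Every low cycle borders F.* Suppose H_i is low, borders F, and satisfies H_i ∩ σ_r ⊆ T_r. Let p_i be the point just above top(H_i) at line(H_i). Then p_i ∈ F ∩ T_r by Lemma 4.

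The first edge of G above p_i is either short or long for σ_r. If it is short, it is next(H_i). If it is long, it is t_r. So it is the lower of these two.

If H_{i+1} is low, then next(H_i) is below t_r and is the first edge above p_i. Hence H_{i+1} borders F and meets T_r. By (∗), the induction continues.

*Progress.* It follows that step 3 sets e to the first edge above a point p ∈ F ∩ T_r. If there is no such edge, F is unbounded. Otherwise the lower side of e borders F, and the ray from p hits e in the closure of T_r.

Suppose this side is on a hole H′. If e = t_r, then e covers the left wall of σ_r, so rank(H′) > r. If e = next(H), then H′ follows H on the path. It cannot have rank r, since by (∗) it would then be low. So rank(H′) > r in both cases, and (∗) restores the invariant.

The rank increases in every round, so there are at most h+1 rounds. ∎

### 3.4 Updates

**Inserting or deleting an edge e.** For an insertion, first insert the two coordinates of e and handle the splits as described below. Update the structures of the at most 2h slabs for which e is short.

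Only O(1) cycles change. Any other hole H keeps its top, line and slab. Its edge next(H) changes only if e ∈ E(c) for c = line(H) and top(H) is the lower neighbour of e in E(c). So we find all such holes by one search (S1) and one queue lookup for each of the O(dh) sets E(c) containing e.

Remove the links of these holes and of the changing cycles. Then update the queues and their paths, and compute the missing links using (S1). The total time is O(dh log n).

Subdividing an edge is one deletion and two insertions. The edge is found by computing t_0 for a point just below the new vertex.

**Splitting a j-slab σ at c.** Let τ be the parent of σ. Build the structures of the two halves of σ from scratch. For d = 2, rebuild those of τ as well. For larger d, the only change in τ is to re-clip the edges short for σ.

The pair (rank(line(e)), line(e)) changes only if e covers c and covers no coordinate of rank greater than j+1. Such an edge is short for τ, and its new line is c. Likewise, the top, line, rank or slab of a hole can change only if the hole contains such an edge or had slab σ. In both cases the hole has an edge short for τ.

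We therefore remove the links of all cycles that have an edge short for τ, update the changed pairs in the queues, and recompute those links. At most d^{j+1} edges are short for τ, so the split costs O(d^{j+1} log n). By Lemma 3, splits cost O(dh log n) amortized time per update.

Since h = O(log_d n), this proves **Theorem 2**. ∎

## 4. The incremental problem: a reduction

Let μ = 1 on a RAM and μ = log log log N on a pointer machine. Consider non-crossing segments, where overlapping segments are ordered by a fixed tie-breaking rule. Any two segments that cover a common coordinate then have a fixed vertical order. Sections 5 and 6 prove the following.

**Proposition 6.** Such segments can be inserted in O(μ log N) amortized time and O(log N) space each, so that the following queries take O(log N) worst-case time.

* **(a)** Find the lowest segment above q.
* **(b)** Suppose the segments are inserted in pairs, as the floors and ceilings of trapezoids with vertical walls, and that at every coordinate these pairs nest like parentheses. Find the innermost trapezoid containing q.

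Part (a) is ordinary ray shooting and is not new. It comes at no extra cost.

### 4.1 Regions

Inserting an edge e has one of three effects.

1. The endpoints of e lie in different components, where a new endpoint counts as its own component. At most two cycles, bordering the same face, merge with the sides of e. The result is a rim exactly when one of them was a rim.
2. The edge splits a rim into two rims.
3. The edge splits a hole into a hole and a rim.

In case 3, the cell of the new rim is declared a *region*. A region is a fixed open set and never changes. The new rim is *assigned* to this region. In cases 1 and 2, and when an edge is subdivided, new rims inherit the assignment of the old rim.

A side that joins a rim stays on a rim forever, and always with the same region R. Let S(R) be the set of these sides. Components only merge, so S(R) and the boundary ∂R always lie in a single component of G.

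**Lemma 7.**

1. Any two regions are nested or disjoint.
2. No region meets the unbounded face. If the rim of a bounded face is assigned to R, then R is the smallest region containing that face.
3. If q lies in that bounded face, the first lower side in S(R) above q belongs to its rim.

*Proof.* Region boundaries lie in G, so each face lies inside or outside each region. We prove 1 and 2 by induction, and only case 3 needs an argument. Let e split the hole of γ and create the region R′. It splits a face F into a face F′ ⊆ R′ and a face F″ outside R′.

(1) Let R be an older region. If ∂R ⊆ γ, then R is disjoint from the old unbounded cell of γ, which contains R′. Otherwise ∂R and ∂R′ are disjoint connected sets. If either region avoids the boundary of the other, then by connectedness it lies inside or outside the other. In the remaining case ∂R ⊆ R′ and ∂R′ ⊆ R. Then R ∪ R′ is bounded, open and closed, which is impossible.

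(2) An older region containing F′ contains F, and hence F″. By (1) it contains R′. So R′ is the smallest region containing F′. The claim for F″ is inherited from F, and other faces outside R′ are unaffected.

Now take a face inside R′ other than F′, and let its rim be assigned to R. The cell of this rim is strictly inside the cell R′. So it is a cell of another component γ′, and γ′ ⊆ R′. Then ∂R ⊆ γ′ ⊆ R′, so R does not contain R′. By (1), R ⊆ R′, and R remains the smallest region containing the face.

(3) Let γ be the component containing S(R). The upward ray from q first meets γ at a lower side of the rim of the cell of γ containing q. This is the rim of the face of q, and its sides are in S(R). ∎

### 4.2 Proof of Theorem 1 from Proposition 6

When a region is created by a rim with k sides, we cut it into O(k) trapezoids by a plane sweep, in O(k log n) time. We insert them into one global structure of type (b). Each side takes part in at most one creation, so there are O(n) trapezoids in total.

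Ceilings are parts of lower sides, and floors are parts of upper sides. Hence no two ceilings overlap and no two floors overlap. If a ceiling overlaps a floor, we declare the ceiling to be lower. At any coordinate, the trapezoids of a region give the components of its vertical cross-section. By Lemma 7(1), all these pairs nest like parentheses. The innermost trapezoid containing q belongs to the smallest region containing q.

For each region R we keep a structure of type (a) on the lower sides in S(R). When a hole is attached to a rim, or a region is created, we walk along the sides that newly join a rim and insert the lower ones. We do the same for the sides of a new edge that lie on a rim. Each side is handled once, and no structures are ever merged.

When an edge is subdivided, we leave the stored segments unchanged. Each originally inserted edge keeps a balanced tree of its current pieces. One more structure of type (a), on all originally inserted edges, finds the edge that contains a new vertex.

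A query first finds the smallest region R containing q, and reports the unbounded face if there is none. It then shoots a ray in the structure of R and finds the current piece that is hit. It returns the queue of the lower side of that piece. This is correct by Lemma 7 and takes O(log n) time.

There are O(n) insertions into the structures of Proposition 6. The total update time is O(μ n log n) and the space is O(n log n). ∎

## 5. Two tools for lists

### 5.1 Noncrossing split-find

Consider a sequence of O(N) items, partitioned into classes. Initially there is a single item. The operations are:

* copy(x): insert a new item immediately after x, in the class of x.
* cut(a,b): for a ≤ b in one class P, split P into P ∩ [a,b] and the rest.
* find(x): return the record of the class of x.

A record holds the first and last item of its class, and O(1) user data that the user resets after a cut.

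The partition is always *noncrossing*: there are no items w < x < y < z with w, y in one class and x, z in another. Conversely, any noncrossing partition of k items can be built by O(k) operations. Create the items in one class, and then call cut(first, last) for each desired class. This works because the spans of the classes are nested or disjoint, and each item belongs to the class of the innermost span containing it.

**Lemma 8.** In linear space, find takes O(1) worst-case time, and copy and cut take O(μ) amortized time.

*Proof.* We keep the sequence and each class as doubly linked lists, which a cut splices in O(1) time. Let f(k) = k log₂ k, with f(0) = 0. Then f(k₁+k₂) ≥ f(k₁) + f(k₂) + min(k₁,k₂).

*Basic solution for at most M items.* Each item points to its record. A cut walks through both parts in lockstep and relabels the smaller one. With the potential Σ f(|P|), the amortized cost is O(log M).

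*Reduction from M items to O(log M) items.* Let ℓ = ⌈log₂ M⌉. Divide the sequence into contiguous *chunks*, and halve a chunk when it reaches 2ℓ items. A *fragment* is a nonempty intersection of a class with a chunk. Each chunk has a smaller instance of the problem, whose classes are its fragments. Each fragment record points to its class record. A find or a copy then needs one operation in a smaller instance, and we can walk through a class in O(1) time per fragment.

A cut makes at most two cuts in smaller instances, in the chunks of a and b. It then walks through the fragments of both parts in lockstep, and relabels the part with fewer fragments.

Define the *excess* of a class with k fragments as max(k−2, 0). We use the potential Σ f(excess). The two parts of a cut have k₁, k₂ ≤ k fragments, with k₁+k₂ ≤ k+2. So their excesses x₁ and x₂ sum to at most the old excess. Relabelling costs O(1 + min(x₁,x₂)), which is O(1) amortized.

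Halving a chunk rebuilds two smaller instances with O(ℓ) operations. It raises the excess of a class by at most one, and only if the class meets both halves and also some other chunk.

At most one class does so. To see this, arrange the sequence on a circle. The two halves and the remainder form three arcs. Suppose a class has an item in each arc. Every other class lies between two cyclically consecutive ones of these three items, and so meets at most two arcs.

Halving therefore raises the potential by O(log M) = O(ℓ). We charge this and the rebuilding to the ℓ copies that filled the chunk. So each operation costs, amortized, O(1) time plus O(1) operations on smaller instances.

Applying the reduction twice leaves instances with O(log log N) items. On a pointer machine we use the basic solution for them. On a RAM we number their items and classes in order of creation, and keep the records in doubling arrays. The state of such an instance takes O(log log N · log log log N) bits. Each operation is then a lookup in a shared table, built in o(N) time. ∎

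### 5.2 Networks of sorted lists

A *network* is a collection of vertically sorted lists, each with O(N) segments. Each list is *adjacent* to O(1) others. For an adjacent pair, some of the segments that occur in both lists are *tied*, meaning that the two copies point to each other. Every list has sentinels ±∞, which are always tied.

Let X and Y be adjacent, and let s ∈ X be comparable with all of Y. To *push* s to Y is to insert s into Y if it is absent, and to tie the two copies.

**Lemma 9.** A network can be maintained in linear space with the following costs.

* A push, or an insertion at a known position, takes O(μ) amortized time.
* Making X and Y adjacent, with only the sentinels tied, takes O(μ(|X|+|Y|)) amortized time. Lists and adjacencies may be discarded freely.
* Given s ∈ X and a list Y adjacent to X, the last element at or before s that is tied to Y is found in O(1) worst-case time.

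*Proof.* Each list is a finger search tree. For each adjacent pair we keep its ties in a linked list. We also apply Lemma 8 to each of its two lists, where a class consists of a tied element and the untied elements that follow it. An insertion is a copy and a new tie is a cut. This gives the third claim.

To push an untied s, find the two ties that surround it in X. Between their copies in Y lies a run of k untied elements. Search for s from both ends of this run in lockstep. Suppose k₁ elements of the run lie below s and k₂ lie above it. The search costs O(1 + log(1 + min(k₁,k₂))).

Give each maximal untied run of length k the potential φ(k) = k − log₂(k+1), which lies in [0,k]. An insertion raises the total potential by O(1), and a new adjacency raises it by at most |X|+|Y|. In a push, k₁+k₂ ≤ k and k+1 ≤ 2(1 + max(k₁,k₂)). Hence

φ(k) − φ(k₁) − φ(k₂) ≥ log₂(1 + min(k₁,k₂)) − 1.

This drop pays for the search, up to a constant. ∎

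## 6. Proof of Proposition 6

Use the slab tree with d = 2. A slab has at most Δ = 11 children. Put g = 8Δ. Each r-slab σ has four sorted lists:

* K(σ), as defined in Section 2.2 (empty at the root).
* Left(σ), the segments short for σ that reach its left wall.
* Right(σ), the segments short for σ that reach its right wall.
* A(σ), an auxiliary list of segments long for σ.

Two lists are adjacent if they belong to the same slab, or to a parent and its child. Between operations we maintain three invariants.

* **(A1)** Every element of K(σ) is tied to a copy in A(σ).
* **(A2)** For each child σ′, no g consecutive elements of A(σ) are all untied to A(σ′).
* **(A3)** A(σ) has fewer than 8·2^r segments.

All lists of σ, and all lists adjacent to them, thus have size O(2^r).

For part (b), we apply Lemma 8 to the gaps between consecutive elements of each K(σ). The floor and ceiling of a trapezoid lie in the same K-lists. Two gaps are in the same class if they have the same innermost enclosing trapezoid in that list, or if both have none. The record of the class stores that trapezoid.

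Inserting a trapezoid takes two copies and one cut. The cut runs from the gap just above its floor to the gap just below its ceiling. These two gaps are in one class because the pairs nest properly.

### 6.1 Queries

Find σ_0, …, σ_h, and locate q in the constant-size list A(σ_0). Suppose q has been located in A(σ_r).

By (A1) and Lemma 9, we obtain the predecessor of q in K(σ_r) in O(1) time. We also obtain the last element below q that is tied to A(σ_{r+1}). The next such tie is above q. So by (A2), a scan of at most g elements locates q in A(σ_{r+1}).

In O(h) time we thus know the gap containing q in every K(σ_r). These lists together contain all segments that meet the vertical line through q. For (a), return the lowest of the successors of q. For (b), do one find in each list, and return the trapezoid with the lowest ceiling.

### 6.2 Maintaining the auxiliary lists

To *add* a segment s to A(σ), push it there from an adjacent list. If this inserts a new element, do the following.

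1. For each child σ′, check whether s now lies in a run of g elements untied to A(σ′). If so, *forward* the middle element of the run: add it to A(σ′), recursively.
2. If A(σ) now has 8·2^r segments, refresh σ. We call this an *overflow*.

To *refresh* σ, replace A(σ) by an empty list. Then add to it every (g/2)-th element of the parent's A-list, and all of K(σ).

A refresh makes at most (2/g)·8·2^{r+1} + 2^{r+1} ≤ 4·2^r additions to A(σ). So it does not make σ overflow again. Its new adjacencies cost O(μ2^r). A segment long for a slab is long for its children, so all these pushes are legal. These rules maintain (A2) and (A3), and a refresh restores (A1).

### 6.3 Inserting a segment

First insert the coordinates of the segment s, and handle the splits as in Section 6.4. For a trapezoid, do this for both of its segments before inserting either.

The slabs that contain the left endpoint of s but not the right one form a path in the slab tree. The segment belongs to exactly their Right-lists. Insert it into the first of these by binary search, and push it along the path. Treat the Left-lists symmetrically.

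Suppose s belongs in K(σ). There are two cases.

* The parent of σ lies on one of the two paths. Then push s into K(σ) from the parent's Left- or Right-list.
* The parent of σ is the lowest slab containing both endpoints of s. There are at most Δ such slabs σ, and we use binary search for each.

Finally, add s from each such K(σ) to A(σ).

This takes O(1) binary searches, O(h) pushes and O(h) direct additions.

### 6.4 Splitting a slab

Let a j-slab σ be split into σ₁ and σ₂. Among the K-, Left- and Right-lists, we need new ones for σ₁ and σ₂, and new K-lists for the children of σ. The others do not change.

If j = 0, no stored segment is short for σ. Then K(σ₁) = K(σ₂) = K(σ), and the Left- and Right-lists are empty. If j ≥ 1, the new lists come from old ones as follows.

* The new K-list of a child is a sublist of its old K-list.
* A segment of K(σ_i) is either in K(σ) or short for σ. In the second case it is in the old K-list of every child of σ_i.
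* A segment of Right(σ_i) starts inside a child or on a wall between two children. It is then in the Right-list of that child, or in the old K-list of the next child. The same holds symmetrically for Left(σ_i).

So each new list is obtained by filtering and merging O(1) sorted lists of size O(2^j). We build these lists, their gap partitions and their adjacencies in O(μ2^j) time.

We then tie each child's new K-list to its A-list, which already contains all of its elements. Last, we refresh σ₁ and σ₂. The split makes O(2^j) direct additions.

### 6.5 Total cost

Consider m segment insertions. We count three kinds of additions.

* P counts the direct additions of Sections 6.3 and 6.4. By Lemma 3, P = O(mh).
* B counts the forwardings.
* Z counts the additions made by refreshes after overflows.

Before an r-slab overflows, it receives at least 4·2^r additions of the first two kinds after its previous refresh or its creation. The refresh that follows makes at most 4·2^r additions. Hence Z ≤ P + B. The same charge pays for the adjacencies created by that refresh.

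Next, for each slab σ and each child σ′, give a maximal run of k elements of A(σ) untied to A(σ′) the potential max(0, k − g/2). An addition raises the total by at most Δ. A forwarding lowers it by g/2, apart from the addition it makes.

When σ is refreshed, its runs with respect to its children start again from zero. The parent's runs with respect to σ end the refresh with potential zero. The parent forwards nothing in the meantime, so we may count those runs as zero throughout. Therefore

B ≤ (2Δ/g)(P + B + Z) ≤ (P + B)/2.

So B ≤ P, and there are at most 4P = O(mh) additions in all.

By Lemmas 3, 8 and 9, the total time is O(μmh). Only O(mh) list elements, ties and partition items are ever created, so the space is O(mh). Since h = O(log N), this proves Proposition 6 and completes the proof of **Theorem 1**. ∎

## 7. Linear space

**Corollary 10.** On a pointer machine, the incremental problem can be solved in O(n) space with either of the following bounds:

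* O(log n) query time and O(log^{1+ε} n) update time;
* O(log n log log n) query and update time.

*Proof.* Use the reduction of Section 4. For the first bound, do the ray shooting with [6]. For the second, use [5], which has linear space, O(log n log log n) query time and O(log n log log n) amortized insertion time. It remains to find the smallest region containing q.

The *size* of a region is the number of sides of the rim that created it. We may assume that the sizes sum to at most N. The boundaries of any set of regions of total size m form a subdivision of size O(m). A plane sweep labels each of its faces with the smallest region of the set that contains it. Static point location [18] then gives O(m) space, O(m log m) construction time and O(log m) query time.

We apply the method of Bentley and Saxe [8]. Fix k and put β = (log N)^{1/k}. Keep the regions in levels 0, …, k, where level i has capacity β^i N/log N. Level 0 uses Proposition 6(b), and so needs O(N) space. The other levels are static.

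When a new region does not fit in level 0, find the least i such that the region and the contents of levels 0, …, i together fit in level i. Move all of them to level i and rebuild it. By minimality of i, the regions that newly enter level i fill more than a 1/β fraction of its capacity. Each region enters each level at most once. So the amortized cost is O(kβ log n) per side.

A query asks every level and returns the candidate region of least area, in O(k log n) time. Take k = ⌈1/ε⌉ for the first bound and k = ⌈log log N⌉ for the second. ∎

Two questions remain open: whether both time bounds of Theorem 1 can be achieved in linear space, and whether the fully dynamic problem can be solved with O(log n) query and update time.
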